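\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp quantitative maximal volume entropy rigidity on Alexandrov and RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\RCD(-(N-1),N)$-space of diameter at most $D$, for instance an $N$-dimensional Alexandrov space with curvature $\geq -1$. We prove that the Gromov-Hausdorff distance from $X$ to the class of closed hyperbolic $N$-manifolds is comparable to the entropy deficit $N-1-h(X)$, with constants depending only on $N$ and $D$. If the deficit is at most a small $\ep$, there is a homeomorphism onto a hyperbolic manifold which is $(1+C\ep)$-Lipschitz and changes distances and volumes by at most $C\ep$. This replaces the unspecified modulus in the theorems of Chen-Rong-Xu, Chen and Chen-Xu by the optimal one.
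\end{abstract}

\maketitle

\section{Introduction}

The volume entropy of a compact metric measure space $(X,d,m)$ with universal cover $\tilde X$ is
$$h(X)=\lim_{R\to\infty}\frac{\ln m(B_R(p))}{R},\qquad p\in\tilde X,$$
where the distance and the measure are lifted to $\tilde X$. A Ricci curvature bound $\geq-(N-1)$ in dimension $N$ forces $h(X)\leq N-1$. Equality characterizes hyperbolic manifolds. This is due to Ledrappier-Wang \cite{LW} for manifolds, to Jiang \cite{Ji} for Alexandrov spaces, and to Connell et al.\ \cite{C1} for $\RCD(-(N-1),N)$-spaces.

Suppose now that $h(X)\geq N-1-\ep$ and $\diam(X)\leq D$. Then $X$ is $\Psi(\ep|N,D)$-Gromov-Hausdorff close to a hyperbolic manifold, where $\Psi\to0$ as $\ep\to0$. Chen-Rong-Xu \cite{CRX} proved this for manifolds. Chen \cite{Ch} proved it for Alexandrov spaces, and for non-collapsed $\RCD$-spaces with a lower volume bound. Chen-Xu \cite{CX} proved it for all $\RCD(-(N-1),N)$-spaces, and showed that $X$ is homeomorphic to the hyperbolic manifold. These proofs give no rate for $\Psi$, and we know of no rate in the literature, even for smooth manifolds.

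We show that $\Psi$ can be taken linear in $\ep$.

\begin{Thm}\label{main}
Given an integer $N\geq2$ and $D>0$, there are $\ep(N,D)>0$ and $C=C(N,D)$ with the following property. Let $0<\ep<\ep(N,D)$, and let $(X,d,m)$ be an $\RCD(-(N-1),N)$-space with
$$h(X)\geq N-1-\ep,\qquad \diam(X)\leq D.$$
Then there are a closed hyperbolic $N$-manifold $M$ and a homeomorphism $F:X\to M$ such that

{\rm(1.1.1)} $d(x,y)-C\ep\leq d_M(F(x),F(y))\leq(1+C\ep)\,d(x,y)$ for all $x,y\in X$;

{\rm(1.1.2)} $m$ is a multiple of the Hausdorff measure $\Haus^N$, and $F_*\Haus^N-\vol_M$ has total variation at most $C\ep$.
\end{Thm}

The theorem applies to $N$-dimensional Alexandrov spaces with curvature $\geq-1$, by \cite{Pe,ZZ}, and to closed $N$-manifolds with $\operatorname{Ric}\geq-(N-1)$. The rate is optimal for every $X$, in the following sense.

\begin{Thm}\label{two}
Given an integer $N\geq2$ and $D>0$, there is $C=C(N,D)$ such that every $\RCD(-(N-1),N)$-space $X$ with $\diam(X)\leq D$ satisfies
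$$C^{-1}\big(N-1-h(X)\big)\leq\inf_M d_{GH}(X,M)\leq C\big(N-1-h(X)\big),$$
where $M$ ranges over the closed hyperbolic $N$-manifolds.
\end{Thm}

The new content of Theorem \ref{two} is the upper bound. The lower bound follows from a standard covering argument (cf.\ \cite[Theorem 3.1]{CX}). For $N\geq 3$ the diameter bound can be neither dropped nor replaced by a volume bound, by examples of Schroeder-Shah \cite{SS}. Our constants are not effective.

We also obtain a linear rate in the volume pinching theorems of \cite{BBCG} and \cite[Theorem 1.5]{C2}, for homotopy equivalences and under a diameter bound on $X$.

\begin{Cor}\label{volume}
Let $N\geq3$ and $0<\ep<\ep(N,D)$. Let $(X,d,\Haus^N)$ be an $\RCD(-(N-1),N)$-space without boundary and with $\diam(X)\leq D$. Suppose that $X$ is homotopy equivalent to a closed orientable hyperbolic $N$-manifold $M$, and that $\Haus^N(X)\leq(1+\ep)\vol(M)$. Then the conclusions of Theorem \ref{main} hold with this $M$.
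\end{Cor}

Let us outline the proof for $N\geq3$. The theorem of Chen-Xu provides $M=\HH^N/\Gamma$. By Perron-Frobenius theory there is a $\Gamma$-equivariant map $U$ from $\tilde X$ to the future cone of Minkowski space with $\Delta U=\lambda U$, and the entropy bound gives $\lambda\geq N-C\ep$. The Bochner formula and Koiso's rigidity argument \cite{Ko} then show that $U$ is isometric up to an error $C\ep$ in $L^1$ (Section 3). We take for $F$ the radial projection of $U$ to $\HH^N$.

The main difficulty is to pass from $L^1$ to distances without a loss. The pointwise error can be of order $\ep\ln(1/r)$ at distance $r$ from a cone point, so it must be integrated along geodesics with some care. We prove a monotonicity formula for the error in the Bochner formula, and integrate it over centers lying on a geodesic. This controls exactly the component of the error tangent to the geodesic (Subsections 4.1--4.3). Surfaces are treated by uniformization (Subsection 4.4).

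The use of $N+1$ eigenfunctions as an approximate embedding is modeled on the sphere theorems of Petersen \cite{Pet} and Aubry \cite{Au}. Controlling one direction by monotone quantities at two centers is an instance of the cone-splitting principle, see \cite{CJN}. The monotonicity formula is derived like the one for harmonic maps, from an almost divergence-free tensor.

\section{Preliminaries}

We identify the conditions $\RCD$ and $\RCD^*$ \cite{CM}. An $\RCD(K,N)$-space is semi-locally simply connected, and its universal cover is again $\RCD(K,N)$ \cite{MW,Wa}. For a compact space, $h$ is also the exponential growth rate of an orbit of the fundamental group. We write $d_p=d(p,\cdot)$.

\subsection{Calculus tools in non-collapsed $\RCD$-spaces}
Let $(Y,d,m)$, $m=\Haus^N$, be an $\RCD(-(N-1)L^2,N)$-space with $N\geq3$, $0<L\leq2$, and $m(B_1(y))\geq v>0$ for all $y$. In this subsection the constants depend on $N$ and $v$.

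We have $m(B_r(y))\geq cr^N$ for $r\leq10$. Also $m(B_r(y))$ is at most the volume of an $r$-ball in the space form of curvature $-L^2$, and volumes of balls are continuous under non-collapsed convergence \cite{DPG}. If $Z\subset\bar B_R(p)$ is compact and $Z_t$ is the set of $t$-intermediate points of segments from $p$ to $Z$, then \cite{St}
\begin{equation}\label{mcp}
m(Z_t)\geq t^N\Big(\frac{LR}{\sinh LR}\Big)^{N-1}m(Z).
\end{equation}
For $r\leq10$ there is a cut-off function $0\leq\chi\leq1$, equal to $1$ on $B_r(p)$ and supported in $B_{2r}(p)$, with $r|\nabla\chi|+r^2|\Delta\chi|\leq C$ \cite{MN}.

Let $P_t$ be the heat semigroup. For $t\leq1$ its kernel satisfies, with $d=d(y,z)$ \cite{JLZ},
$$ct^{-N/2}e^{-d^2/3t}\leq p_t(y,z),\qquad p_t(y,z)+\sqrt t\,|\nabla_yp_t(y,z)|\leq Ct^{-N/2}e^{-d^2/5t}.$$
Hence $G=\int_0^1p_t\,dt$ satisfies
\begin{equation}\label{green}
G+d\,|\nabla_yG|\leq Cd^{2-N}e^{-d^2/6},\qquad\text{and}\qquad G\geq cd^{2-N}\ \text{ if } d\leq10 .
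\end{equation}
Let $f\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ have a measure-valued Laplacian, and let $f$ and $\Delta f$ grow at most exponentially. The Gaussian bounds justify the usual identity $P_tf-f=\int_0^tP_\tau(\Delta f)\,d\tau$. In particular
\begin{equation}\label{rep0}
f=P_1f-\int G(\cdot,z)\,d\Delta f(z)\qquad\text{a.e.}
\end{equation}
The Laplacian comparison \cite{G1} and Gronwall's lemma give
\begin{equation}\label{lap}
\Delta\cosh(Ld_p)\leq NL^2\cosh(Ld_p),\qquad P_t\big(\cosh(Ld_p)\big)(p)\leq e^{NL^2t}.
\end{equation}

Solutions of $\Delta u=\lambda u$ are locally Lipschitz and have a Hessian in $L^2_{\rm loc}$. The tangent module has dimension $N$, and $\ip{\Hess u}{g}=\Delta u$, where $g$ is the metric tensor \cite{Han,DPG}. For two solutions $u,u'$ we have $\nabla(\nabla u\cdot\nabla u')=\Hess u(\nabla u')+\Hess u'(\nabla u)$. Moreover $|\nabla u|^2$ has a measure-valued Laplacian, and \cite{Sa,G2}
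\begin{equation}\label{boch}
\tfrac12\Delta|\nabla u|^2\geq\big(|\Hess u|^2+(\lambda-(N-1)L^2)|\nabla u|^2\big)m .
\end{equation}

Finally, consider a convergent sequence of such spaces, and locally equi-Lipschitz functions $u_i$ such that $u_i\to u$ and $\Delta u_i\to f$ locally uniformly. Then $\Delta u=f$, and $u_i\to u$ strongly in $W^{1,2}_{\rm loc}$ \cite{AH}.

\subsection{Gromov-Hausdorff convergence}
We use the following two qualitative results.

\begin{Thm}[{\cite[Theorem 1.1]{CX}, \cite{KM}}]\label{cx}
Let $(X_i,d_i,m_i)$ be $\RCD(-(N-1),N)$-spaces with $\diam(X_i)\leq D$ and $h(X_i)\to N-1$. After passing to a subsequence, $m_i$ is a multiple of $\Haus^N$, and $(X_i,d_i,\Haus^N)$ converges in the measured Gromov-Hausdorff sense to a closed hyperbolic $N$-manifold $M$. There are homeomorphisms $X_i\to M$ which are $o(1)$-Gromov-Hausdorff approximations.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.2]{HP}}]\label{hp}
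Let compact $\RCD(K,N)$-spaces $X_i$ converge in the measured Gromov-Hausdorff sense to a closed Riemannian $N$-manifold $(M,g_M)$. Let $F_i:X_i\to M$ satisfy $\sup_i\|\Delta(\phi\circ F_i)\|_{L^\infty}<\infty$ for each $\phi\in C^\infty(M)$, and $\int_{X_i}|g_i-F_i^*g_M|\to0$. Then $F_i$ is a homeomorphism for large $i$.
\end{Thm}

The next lemma is a form of an argument of Sormani-Wei \cite{SW}.

\begin{Lem}\label{ent}
Let $X,Z$ be compact $\RCD(K,N)$-spaces, and let $\tilde Z\to Z$ be injective on balls of radius $10r$. If $d_{GH}(X,Z)<\tau\leq r/100$, then $h(Z)\leq(1+4\tau/r)h(X)$.
\end{Lem}

\begin{proof}
Fix a correspondence of distortion less than $2\tau$, and corresponding base points. Cut a loop in $X$ into arcs of diameter at most $r$, replace the cut points by corresponding points of $Z$, and join these by segments. Loops of length less than $10r$ in $Z$ are null-homotopic. So the class of the new loop depends only on the class of the old one, and we get a homomorphism $\pi_1(X)\to\pi_1(Z)$.

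Now cut a loop of length $T$ in $Z$ into at most $2T/r+1$ arcs of length at most $r/2$, and transfer it to $X$ in the same way. This gives a preimage of its class, of length at most $(1+4\tau/r)T+2\tau$. The lemma follows by counting orbit points.
\end{proof}

\subsection{Minkowski space}
Let $\eta=\ip{\cdot}{\cdot}$ be the Lorentz form on $\R^{N,1}$ and let $\mathcal C$ be the closed future cone. We realize $\HH^N$ as $\{z\in\mathcal C:\ip zz=-1\}$, so that $\cosh d_H(z,z')=-\ip z{z'}$. Each $z\in\HH^N$ defines a Euclidean norm by $|a|_z^2=\ip aa+2\ip az^2$, and $|a|_z\leq e^{d_H(z,z')}|a|_{z'}$. We use $\eta$ to identify symmetric $2$-tensors with symmetric bilinear forms, and to define their trace $\tr$ and their (indefinite) product $\ip\cdot\cdot$.

\section{Equivariant eigenmaps into Minkowski space}

In this section and in Subsections 4.1--4.3 we assume $N\geq3$. We consider a sequence $X_i\to M=\HH^N/\Gamma$ as in Theorem \ref{cx}, with $m_i=\Haus^N$ and
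$$h(X_i)\geq N-1-\ep_i,\qquad 0<\ep_i\to0.$$
We drop the index $i$. The letters $c,C$ denote positive constants independent of $i$. All assertions are for large $i$, after passing to a subsequence.

The homeomorphism $X\to M$ identifies $\pi_1(X)$ with $\Gamma$ and lifts to an equivariant homeomorphism $\Phi:\tilde X\to\HH^N$. It maps short segments into evenly covered balls. Lifting such segments shows that $d(x,y)$ and $d_H(\Phi(x),\Phi(y))$ differ by $o(1)$ whenever one of them is at most a tenth of the injectivity radius of $M$. Subdividing geodesics in $\tilde X$ and in $\HH^N$, we get
\begin{equation}\label{qi}
|d_H(\Phi(x),\Phi(y))-d(x,y)|\leq o(1)\,(1+d(x,y)).
\end{equation}
In particular $\tilde X$ converges to $\HH^N$, and Subsection 2.1 applies to $\tilde X$ with uniform constants. Invariant functions and measures on $\tilde X$ will be regarded as living on $X$.

\subsection{The eigenmap and the entropy}

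\begin{Prop}\label{eigen}
There are $\lambda\in\R$ and an equivariant map $U:\tilde X\to\operatorname{int}\mathcal C$ with $\Delta U=\lambda U$ such that

{\rm(3.1.1)} $N-C\ep\leq\lambda\leq N+o(1)$;

{\rm(3.1.2)} $\int_X(\ip UU+1)\,dm=0$, $\ \sup|U-\Phi|_\Phi\to0$, and $|\nabla U|_\Phi\leq C$.
\end{Prop}

\begin{proof}
Step 1: Existence. Consider the Banach space of continuous equivariant maps $V:\tilde X\to\R^{N,1}$, with norm $\|V\|=\sup|V|_\Phi$. By \eqref{qi} such maps grow at most exponentially. The Gaussian bounds show that $P_t$ acts on this space, and that $|P_1V|_\Phi+|\nabla P_1V|_\Phi\leq C\|V\|$. So $P_1$ is compact.

Suppose $V\neq0$ takes values in $\mathcal C$. Its values do not lie on a single null ray, since $\Gamma$ fixes no point at infinity. Hence $P_tV$ takes values in $\operatorname{int}\mathcal C$. By the Krein-Rutman theorem \cite[Theorem 19.3]{De}, $P_1$ has a $\mathcal C$-valued eigenvector $U$, unique up to scaling, and $U$ takes values in $\operatorname{int}\mathcal C$. By uniqueness $P_tU=e^{\lambda t}U$ for some $\lambda$, and so $\Delta U=\lambda U$.

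Step 2: Bounds on $\lambda$. Fix $p$, and put $o=\Phi(p)$ and $v=-\ip oU>0$. By cocompactness, $v$ is comparable to $e^{d_H(o,\Phi)}$, with constants that for now may depend on $i$. By \eqref{qi}, $v$ is at most a multiple of $\cosh(Ld_p)$ for some $L=1+o(1)$, $L\geq1$. Letting $t\to\infty$ in \eqref{lap} gives $\lambda\leq NL^2$.

For the lower bound, let $\lambda_+=\max\{\lambda,0\}$ and take $\alpha>0$ with $\alpha(\alpha+1-N)>\lambda_+$. By \eqref{lap}, the function $\psi=(\cosh d_p)^{-\alpha}$ satisfies
$$\Delta\psi\geq\Big(\alpha(\alpha+1-N)-\frac{\alpha(\alpha+1)}{\cosh^2d_p}\Big)\psi=:(\lambda_++w)\psi .$$
The function $w$ is bounded, and has a positive lower bound outside a ball. Let $\beta$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$ and has $0\leq\beta'\leq1$. Then $\beta(\psi)$ has compact support and $\beta(\psi)\leq\beta'(\psi)\psi$. Therefore
$$\int\beta'(\psi)(\lambda_++w)\psi v\,dm\leq\int v\,d\Delta\beta(\psi)=\lambda\int v\beta(\psi)\,dm\leq\lambda_+\int\beta'(\psi)\psi v\,dm .$$
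Letting $\beta'\to1$ on $(0,\infty)$, we find $\int\psi v\,dm<\infty$. That is, $e^{-\alpha d_p}e^{d_H(o,\Phi)}$ is integrable on $\tilde X$.

For $t>N-1$ the function $e^{-td_H(o,\Phi)}$ is also integrable, because $h(M)=N-1$. By H\"older's inequality, $e^{-\alpha td_p/(t+1)}$ is integrable. Letting $t\to N-1$ gives $h(X)\leq\alpha(N-1)/N$. This holds for every admissible $\alpha$, so
$$\lambda_+\geq\alpha_0(\alpha_0+1-N)\geq N-C\ep,\qquad\text{where }\ \alpha_0=\frac{N\,h(X)}{N-1}.$$

Step 3: Convergence. Normalize $\|U\|=1$. Then $|\nabla U|_\Phi\leq C$, and $U$ subconverges to a nonzero equivariant map $U_\infty:\HH^N\to\mathcal C$ with $\Delta U_\infty=NU_\infty$. The inclusion of $\HH^N$ solves the same equation. By the uniqueness in Step 1, applied to $M$, the map $U_\infty$ is a positive multiple of the inclusion. Multiplying $U$ by a constant gives (3.1.2).
\end{proof}

\subsection{The defect form}
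From now on we multiply $d$ by $(\lambda/N)^{1/2}$, and $m$ denotes the Hausdorff measure of the new distance. Then $\Delta U=NU$, and $X$ is an $\RCD(-(N-1)(1+\sigma),N)$-space, where
\begin{equation}\label{sigma}
\sigma=N/\lambda-1\to0,\qquad\sigma\leq C\ep .
\end{equation}
The relations \eqref{qi} and (3.1.2) remain valid. For $a\in\R^{N,1}$ put
$$u_a=\ip aU,\qquad H_a=\Hess u_a-u_ag,\qquad\zeta=\ip UU+1,\qquad\varrho=\sqrt{1-\zeta},\qquad F=U/\varrho .$$
Thus $H_a$ is trace-free, $F:\tilde X\to\HH^N$ is equivariant, and $\sup d_H(F,\Phi)\to0$. The \emph{defect form} is the equivariant field of symmetric bilinear forms on $\R^{N,1}$ given by
$$K(a,b)=\ip ab+u_au_b-\nabla u_a\cdot\nabla u_b .$$
It vanishes when $X=M$. Let $|K|$ be its norm with respect to $|\cdot|_F$. Then $|K|\leq C$, and $\int_X|K|\,dm\to0$ by the strong $W^{1,2}$-convergence of the functions $u_a$. Direct computation gives
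\begin{gather}
\Delta(U\otimes U)=2(N+1)U\otimes U+2\eta-2K,\qquad\Delta\zeta=2(N+1)\zeta-2\tr K,\label{id1}\\
K(U,a)=\zeta u_a-\tfrac12\nabla\zeta\cdot\nabla u_a,\qquad K(U,U)=\zeta^2-\zeta-\tfrac14|\nabla\zeta|^2.\label{id2}
\end{gather}
Since $\int_X\zeta=0$, we also have $\int_X\tr K=0$.

Define a measure with values in symmetric bilinear forms by
$$\mu(a,b)=-\Delta K(a,b)+2(N-1)\sigma\,\nabla u_a\cdot\nabla u_b\;m .$$
We have $|H_a|^2=|\Hess u_a|^2-Nu_a^2$ and $\frac12\Delta u_a^2=|\nabla u_a|^2+Nu_a^2$. So \eqref{boch} says that
\begin{equation}\label{pos}
\mu(a,a)\geq2|H_a|^2\,m\geq0 .
\end{equation}
Let $|\mu|$ be the trace of $\mu$ with respect to $|\cdot|_F$, which is an invariant measure. Put
$$\delta=\ep+|\sigma|+\int_X|K|\,dm,\qquad q=\frac N{N-1}.$$
Note that $\delta\to0$.

\begin{Lem}\label{pot}
Let $p\in\tilde X$ and $0<t\leq10$.

{\rm(3.2.1)} $|\mu|(B_t(p))\leq Ct^{-2}\int_{B_{2t}(p)}|K|\,dm+C\delta t^N$. In particular $|\mu|(B_{10}(p))\leq C\delta$.

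{\rm(3.2.2)} $K(a,a)=R_a+\int G(\cdot,z)\,d\mu(a,a)(z)$ a.e., where $|R_a|+|\nabla R_a|\leq C\delta|a|_F^2$.

{\rm(3.2.3)} If $|a|_{F(p)}\leq2$, then
$$\Big(\fint_{B_t(p)}|K(a,a)|^q\,dm\Big)^{1/q}\leq C\delta+C\int_{B_{1/2}(p)}(t+d_p)^{2-N}\,d\mu(a,a).$$
In particular $\int_X|K|^2\,dm\leq C\delta^q$.
\end{Lem}

\begin{proof}
For (3.2.1), integrate a cut-off function against $\mu(a,a)$, with $a$ running through an orthonormal basis for $|\cdot|_{F(p)}$. For (3.2.2), apply \eqref{rep0}. This gives
$$R_a=P_1K(a,a)-2(N-1)\sigma\int_0^1P_\tau|\nabla u_a|^2\,d\tau,$$
and the estimate follows from the Gaussian bounds.

Since $(N-2)q<N$, \eqref{green} gives
$$\Big(\fint_{B_t(p)}G(y,z)^q\,dm(y)\Big)^{1/q}\leq C(t+d_p(z))^{2-N}e^{-cd_p(z)^2}.$$
Now use (3.2.2) and Minkowski's inequality. The part of $\mu$ outside $B_{1/2}(p)$ contributes at most $C\delta$, by (3.2.1). This proves the inequality in (3.2.3). The last assertion follows by taking $t=1$, since $|K|\leq C$ and $q\leq2$.
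\end{proof}

\subsection{The linear estimate in $L^1$}

\begin{Prop}\label{L1}
We have $\delta\leq C\ep$.
\end{Prop}

\begin{proof}
Step 1: The mass of $\mu$. Multiplying the second equation of \eqref{id1} by $\zeta$ and integrating gives $\int_X(\zeta^2+|\nabla\zeta|^2)\leq C\int_X|K|^2$. By \eqref{id1}, \eqref{id2} and $\int_X\zeta=\int_X\tr K=0$,
$$\int_X\ip{\Delta(U\otimes U)}K=2(N+1)\int_X\big(\zeta^2-\tfrac14|\nabla\zeta|^2\big)-2\int_X\ip KK=O(\delta^q).$$
The tensor $\eta+2U\otimes U$ is uniformly positive definite, because $\varrho\to1$. We pair it with $\mu$ and integrate by parts on $X$. This is legitimate since all the contracted quantities are invariant. We obtain
$$c|\mu|(X)\leq-2\int_X\ip{\Delta(U\otimes U)}K+2(N-1)\sigma\int_X\big(N+\zeta-\tr K+\tfrac12|\nabla\zeta|^2\big).$$
The last integral lies between two positive constants. Together with \eqref{sigma} this yields
\begin{equation}\label{mass}
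|\mu|(X)+|\sigma|\leq C\ep+C\delta^q .
\end{equation}

Step 2: Linearization. Suppose that $\ep/\delta\to0$ along a subsequence. Then $|\mu|(X)+|\sigma|=o(\delta)$. By \eqref{rep0},
$$\int_X|K-P_1K|\,dm=o(\delta),\qquad|\Delta P_1K|=|P_1\Delta K|=o(\delta).$$
The fields $\delta^{-1}P_1K$ are locally uniformly bounded and equi-Lipschitz. So they subconverge to an equivariant field $Z$ of symmetric forms on $\HH^N$ with harmonic components. By the definition of $\delta$ we have $\int_M|Z|=1$.

The function $\tr Z$ is harmonic on $M$ and has mean zero, so it vanishes. Hence $\|\tr K\|_{L^1(X)}=o(\delta)$. The resolvent of $\Delta$ is bounded on $L^1$, so \eqref{id1} gives $\|\zeta\|_{L^1}+\|\Delta\zeta\|_{L^1}=o(\delta)$. By \eqref{rep0} and \eqref{green}, also $\|\nabla\zeta\|_{L^1}=o(\delta)$. Now \eqref{id2} shows that $Z_x(x,\cdot)=0$ for all $x\in\HH^N$. Thus $Z$ is a trace-free symmetric $2$-tensor on $M$.

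Step 3: $Z=0$. Let $\nabla$ be the Levi-Civita connection of $M$. The ordinary derivative of $Z$ in a tangent direction $e$ at $x$ is
$$D_eZ=\nabla_eZ+x\otimes Z(e)+Z(e)\otimes x .$$
Since $Z$ has harmonic components and $\ip xx=-1$,
$$0=\frac12\int_M\Delta\ip ZZ=\int_M\big(|\nabla Z|^2-2|Z|^2\big).$$
On the other hand, as in \cite{Ko}, the Ricci identity in curvature $-1$ gives
$$0\leq\frac12\int_M\sum_{j,l,n}|\nabla_jZ_{ln}-\nabla_lZ_{jn}|^2=\int_M\big(|\nabla Z|^2-|\dv Z|^2-N|Z|^2\big).$$
As $N\geq3$, it follows that $Z=0$. This contradicts $\int_M|Z|=1$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

By Proposition \ref{L1}, we may replace $\delta$ by $\ep$ in Lemma \ref{pot}.

\subsection{Pointwise estimates}

\begin{Lem}\label{point}
The following hold, for every $p\in\tilde X$.

{\rm(4.1.1)} $|\zeta|\leq C\ep$, and $F$ is $L$-Lipschitz for some $L=1+C\ep$ with $L^2\geq1+\sigma$.

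{\rm(4.1.2)} $\int_{B_{10}(p)}d_p^{2-N}|K|\,dm\leq C\ep$ and $\int_{B_1(p)}(d_p+\ep)^{4-N}\,d|\mu|\leq C\ep$.

{\rm(4.1.3)} $F$ is a homeomorphism, and so is the induced map $X\to M$.
\end{Lem}

\begin{proof}
By (3.2.2) and \eqref{pos}, at almost every point we have
\begin{equation}\label{lower}
K(a,a)\geq-C\ep|a|_F^2\qquad\text{for all }a .
\end{equation}
For a null vector $a\neq0$ this gives $|\nabla u_a|^2\leq(1+C\ep)u_a^2$. So $\ln|u_a|$ is $L$-Lipschitz, with $L=1+C\ep$. Let $a,b$ be null vectors representing the ends of a geodesic through $F(x)$ and $F(y)$. The values of $\ln|u_a/u_b|$ at $x$ and $y$ differ by $2d_H(F(x),F(y))$. Hence $F$ is $L$-Lipschitz. We enlarge $C$ so that $L^2\geq1+\sigma$.

By \eqref{id2}, $K(F,F)\leq-\zeta$. So \eqref{lower} gives $\zeta\leq C\ep$. If $e_1,\dots,e_N$ is an orthonormal basis of $F^\perp$ at a point, then at that point
$$\tr K=\sum_jK(e_j,e_j)-K(F,F)\geq-C\ep+\zeta .$$
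By \eqref{id1}, $\Delta\zeta\leq2N\zeta+C\ep$. The minimum principle on $X$ gives $\zeta\geq-C\ep$. This proves (4.1.1).

The norm of the nonnegative form $K+C\ep|\cdot|_F^2$ is at most its trace with respect to $|\cdot|_F$. Thus
$$|K|\leq\tr K+2K(F,F)+C\ep\leq C\ep-\tfrac12\Delta\zeta .$$
The function $\Delta\zeta$ is bounded, so \eqref{rep0} holds for $\zeta$ at every point. Therefore
$$\int G(p,\cdot)|K|\,dm\leq C\ep+\tfrac12\big(\zeta(p)-P_1\zeta(p)\big)\leq C\ep .$$
With \eqref{green}, this is the first bound in (4.1.2). By (3.2.1), the second integral is at most
$$C\sum_{t=2^{-j}\in[\ep,1]}t^{4-N}|\mu|(B_t(p))\leq C\sum_{t=2^{-j}\in[\ep,1]}\Big(t^{2-N}\int_{B_{2t}(p)}|K|\,dm+\ep t^4\Big)\leq C\int_{B_2(p)}d_p^{2-N}|K|\,dm+C\ep\leq C\ep.$$

For (4.1.3) we check the hypotheses of Theorem \ref{hp}. If $\phi\in C^\infty(M)$, then $\phi\circ F$ is a fixed smooth function of $U$, so its Laplacian is uniformly bounded. At almost every point, with $e_j$ as above, $F^*g_M=\varrho^{-2}\sum_jdu_{e_j}\otimes du_{e_j}$. This tensor has the same eigenvalues as the matrix $\varrho^{-2}(\delta_{jl}-K(e_j,e_l))$. Hence $|F^*g_M-g|\leq C(|K|+\ep)$, which tends to $0$ in $L^1(X)$.
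\end{proof}

The next lemma is a rough lower bound. It will serve to localize test functions down to the scale $\ep$.

\begin{Lem}\label{rough}
For all $p,y\in\tilde X$ we have $d(p,y)\leq2d_H(F(p),F(y))+C\ep$.
\end{Lem}

\begin{proof}
Put $f=Ld_p-d_H(F(p),F(\cdot))$. This function is nonnegative, $2L$-Lipschitz, and nondecreasing along segments issuing from $p$. By (4.1.1) and $P_1U=e^NU$,
$$P_1\big(\cosh d_H(F(p),F(\cdot))\big)(p)\geq(1-C\ep)P_1\big(-\ip{F(p)}U\big)(p)\geq e^N-C\ep .$$
Subtract this from \eqref{lap}, and note that $\cosh(Ld_p)-\cosh(Ld_p-f)\geq d_pf/2\geq0$. The lower heat kernel bound gives
\begin{equation}\label{fL1}
\int_{B_1(p)}d_p\,f\,dm\leq C\ep .
\end{equation}

Let $\omega_N$ be the volume of the Euclidean unit ball. Fix $\tau\in(0,1/10)$ so small that every ball of radius $r/20$, $r\leq1$, has measure greater than $6\tau\omega_Nr^N$. Then fix $R\in(0,1)$ such that $(2R/\sinh2R)^{N-1}\geq1-\tau$, and such that $m(\bar B_r(p))\leq(1+\tau)\omega_Nr^N$ for $r\leq R$. By volume convergence, $m(B_R(p))\geq(1-\tau)\omega_NR^N$.

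Let $Z=\{f\leq A\ep\}\cap\bar B_R(p)$. By \eqref{fL1},
$$m(B_R(p)\setminus Z)\leq m(B_{\tau R}(p))+\frac{C}{A\tau R}\leq3\tau\omega_NR^N$$
for a sufficiently large fixed $A$. Since $Z$ is star-shaped about $p$, \eqref{mcp} gives $m(Z\cap\bar B_r(p))\geq(1-5\tau)\omega_Nr^N$ for all $r\leq R$. Hence $m(B_r(p)\setminus Z)\leq6\tau\omega_Nr^N$.

If $d(p,y)=r/2\leq R/2$, then $B_{r/20}(y)$ must meet $Z$. So $f(y)\leq A\ep+Ld(p,y)/5$, which implies the lemma. If $d(p,y)>R/2$, the lemma follows from \eqref{qi} and $\sup d_H(F,\Phi)\to0$.
\end{proof}

\subsection{A monotonicity formula}
Fix $p\in\tilde X$ and an orthonormal basis $e_1,\dots,e_N$ of $F(p)^\perp$. Put
$$u^j=u_{e_j},\quad u=(u^1,\dots,u^N),\quad k^{jl}=K(e_j,e_l),\quad\mu^{jl}=\mu(e_j,e_l),\quad\nu=\sum_j\mu^{jj},\quad|H|^2=\sum_j|H_{e_j}|^2.$$
Repeated indices are summed. We have
\begin{equation}\label{gram}
\Delta u^j=Nu^j,\qquad\nabla u^j\cdot\nabla u^l=\delta_{jl}+u^ju^l-k^{jl},\qquad|u|=\varrho\sinh d_H(F(p),F(\cdot)).
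\end{equation}
By Lemmas \ref{point} and \ref{rough}, $B_1(p)\subset\{|u|\leq4\}$ and $\{|u|\leq5\}\subset B_8(p)$. On $B_8(p)$ we have $|k|\leq C|K|\leq C$ and
\begin{equation}\label{comp}
c(d_p+r)\leq|u|+r\leq C(d_p+r)\qquad\text{for }r\geq\ep .
\end{equation}

\begin{Prop}\label{mono}
The following hold, with constants independent of $p$ and of the basis.

{\rm(4.3.1)} $\displaystyle\int_{\{|u|\leq4\}}(|u|+\ep)^{-N}u^ju^l\,d\mu^{jl}\leq C\ep$.

{\rm(4.3.2)} For fixed $A\geq1$, the average $\bar k$ of $k$ over $B_{A\ep}(p)$ satisfies
$$|\bar k|\leq C\ep\ln(1/\ep),\qquad\fint_{B_{A\ep}(p)}|k-\bar k|\,dm\leq C\ep,$$
where $C$ also depends on $A$.
\end{Prop}

\begin{proof}
For a smooth vector field $W$ on $\R^N$ supported in $\{|x|\leq5\}$, define
$$S[W]_{jl}=\tfrac12(\dv W)\delta_{jl}-\tfrac12(\partial_jW_l+\partial_lW_j).$$
Inside integrals over $\tilde X$, functions on $\R^N$ are understood to be composed with $u$.

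Step 1: An approximate Bianchi identity. We claim that
\begin{equation}\label{bianchi}
\Big|\int k^{jl}S[W]_{jl}\,dm\Big|\leq C\int|k|\Big((|u|^2+|k|)|\partial W|+(|u|+|H|)|W|\Big)dm .
\end{equation}
Let $\theta_{jl}=\delta_{jl}-u^ju^l/(1+|u|^2)$, the inverse of the matrix $\delta_{jl}+u^ju^l$. By \eqref{gram}, $\nabla k^{jl}=-H_{e_j}(\nabla u^l)-H_{e_l}(\nabla u^j)$. Since $H_{e_n}$ is trace-free, it follows that
\begin{equation}\label{b0}
\theta_{jl}\Big(\nabla u^j\cdot\nabla k^{ln}-\frac12\nabla u^n\cdot\nabla k^{jl}\Big)=-\big\langle H_{e_n},\ \theta_{jl}\,du^j\otimes du^l-g\big\rangle .
\end{equation}
The tangent module has dimension $N$, so the tensor $\theta_{jl}\,du^j\otimes du^l$ has the same eigenvalues as the matrix $I-\theta k$. Hence the right side of \eqref{b0} is $O(|H||k|)$.

Multiply \eqref{b0} by $W_n$ and integrate by parts. By \eqref{gram},
$$\dv(W_n\theta_{jl}\nabla u^j)=\partial_lW_n+E_1,\qquad\dv(W_n\theta_{jl}\nabla u^n)=\delta_{jl}\dv W+E_2,$$
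where $|E_1|+|E_2|\leq C(|u|^2+|k|)|\partial W|+C|u||W|$. This proves \eqref{bianchi}.

Step 2: Testing $\mu$. Let $V$ be a smooth vector field supported in $\{|x|\leq5\}$, and let $\Delta_0$ be the Euclidean Laplacian. The chain rule and \eqref{gram} give
$$\Delta\big(S[V]\circ u\big)=S[\Delta_0V]+O\big((|u|^2+|k|)|\partial^3V|+|u||\partial^2V|\big).$$
We use the definition of $\mu$, the bound $|\sigma|\leq C\ep$, and \eqref{bianchi} with $W=\Delta_0V$. The result is
\begin{equation}\label{test}
\Big|\int S[V]_{jl}\,d\mu^{jl}\Big|\leq C\ep\int|\partial V|\,dm+C\int|k|\Big((|u|^2+|k|)|\partial^3V|+(|u|+|H|)|\partial^2V|\Big)dm .
\end{equation}

For $r\in[\ep,1]$ take $V=\chi(x)(|x|^2+r^2)^{1-N/2}x$, where $\chi$ is a fixed cut-off function equal to $1$ on $\{|x|\leq4\}$. Then $|\partial^jV|\leq C(|x|+r)^{2-N-(j-1)}$ for $j=1,2,3$. On $\{|x|\leq4\}$,
$$S[V]=(N-2)(|x|^2+r^2)^{-N/2}\big(\tfrac12r^2I+x\otimes x\big).$$
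The region $4<|u|\leq5$ contributes $O(\ep)$ to the left side of \eqref{test}, by (3.2.1). The terms $|k||u|^2|\partial^3V|$ and $|k||u||\partial^2V|$ are at most $Cd_p^{2-N}|K|$, and so they contribute $O(\ep)$ by (4.1.2). Using \eqref{comp}, we conclude that
\begin{equation}\label{J}
J(r):=\int_{\{|u|\leq4\}}\frac{r^2\,d\nu+u^ju^l\,d\mu^{jl}}{(|u|+r)^N}\leq C\ep+C\int_{B_8(p)}\frac{|k|^2+(d_p+r)|k||H|}{(d_p+r)^N}\,dm .
\end{equation}

Step 3: Absorbing the quadratic terms. Put $\Lambda=\ln(1/\ep)$ and
$$b(r)=\ep+\sup_{r\leq t\leq1}t^{2-N}\nu(B_t(p)),\qquad\ep\leq r\leq1 .$$
For $r\leq t\leq8$, \eqref{pos} and Lemma \ref{pot} give
\begin{equation}\label{scale}
t^2\fint_{B_t(p)}|H|^2\leq Cb(r),\qquad\Big(\fint_{B_t(p)}|k|^q\Big)^{1/q}\leq C\Lambda b(r).
\end{equation}
For the second bound we split the integral in (3.2.3) into at most $C\Lambda$ dyadic pieces, and recover the off-diagonal entries of $k$ by polarization. Since $k$ is bounded, $\fint_{B_t(p)}|k|^2\leq C(\Lambda b(r))^q$.

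Split the last integral in \eqref{J} dyadically and apply the Cauchy-Schwarz inequality. Provided $b(r)\leq1$, we get
\begin{equation}\label{J2}
J(r)\leq C\ep+C\Lambda^3b(r)^{(1+q)/2}.
\end{equation}
We have $t^{2-N}\nu(B_t(p))\leq CJ(t)$ for $t\in[\ep,1]$, and $b$ is nonincreasing. So there is a constant $C_0$ such that $b(1)\leq C_0\ep$ and
$$b(r)\leq C_0\ep+C_0\Lambda^3b(r)^{(1+q)/2}\qquad\text{whenever }b(r)\leq1 .$$
Suppose that $b(r)\leq2C_0\ep$, and let $r'=\max\{r/2,\ep\}$. Then $b(r')\leq2^{N-2}b(r)\leq2^{N-1}C_0\ep$. Since $q>1$ and $\ep\to0$, the last display improves this to $b(r')\leq2C_0\ep$. By induction,
\begin{equation}\label{morrey}
\nu(B_t(p))\leq C\ep\,t^{N-2}\qquad\text{for }\ep\leq t\leq1 .
\end{equation}
Now \eqref{J2} with $r=\ep$ gives (4.3.1), and \eqref{scale} gives the bound on $\bar k$.

Step 4: The oscillation. Let $r=A\ep$. In (3.2.2), split $\mu$ into its parts inside and outside $B_{4r}(p)$. The potential of the inner part has average at most $Cr^{2-N}\nu(B_{4r}(p))\leq C\ep$ on $B_r(p)$. By \eqref{green}, \eqref{morrey} and (3.2.1), the potential of the outer part has gradient at most
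$$C\int_{\tilde X\setminus B_{4r}(p)}d_p^{1-N}e^{-cd_p^2}\,d\nu\leq C\ep/r$$
on $B_{2r}(p)$. The remaining term has gradient at most $C\ep$. This proves (4.3.2).
\end{proof}

\subsection{The distance estimate}

\begin{Prop}\label{dist}
If $T=d_H(F(x),F(y))\leq1$, then $d(x,y)\leq T+C\ep$.
\end{Prop}

\begin{proof}
Let $\ell:\R\to\HH^N$ be a unit speed geodesic with $\ell(0)=F(x)$ and $\ell(T)=F(y)$. Put $p_s=F^{-1}(\ell(s))$ and $\rho_s(z)=d_H(F(z),\ell(s))$. For each $s$ we use the notation of Subsection 4.2 with $p=p_s$ and $e_N=\ell'(s)$.

Fix a smooth function $0\leq\psi_0\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Define $\psi$ on $\R^N$ and $\psi_s$ on $\tilde X$ by
$$\psi(\cdot)=\psi_0\big(|\cdot|^2/\ep^2\big),\qquad\psi_s=\psi(u)=\psi_0\Big(\frac{\ip UU+\ip U{\ell(s)}^2}{\ep^2}\Big).$$
By Lemma \ref{rough}, $\psi_s$ is supported in $B_{A\ep}(p_s)$ for a fixed $A$. It equals $1$ on $B_{\ep/2}(p_s)$, so $\int\psi_s\,dm\geq c\ep^N$. Let $\bar k=\bar k(s)$ be the average of $k$ over $B_{A\ep}(p_s)$, and let
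$$f=d(x,\cdot),\qquad\bar f(s)=\frac{\int f\psi_s\,dm}{\int\psi_s\,dm}.$$
Then $\bar f$ is $C^1$, and $d(x,y)\leq\bar f(T)-\bar f(0)+C\ep$.

Step 1: We show that
\begin{equation}\label{deriv}
\bar f'(s)\leq1+\tfrac12\bar k^{NN}(s)+C\ep .
\end{equation}
On the support of $\psi_s$ we have $|u|\leq2\ep$, $|\partial\psi|\leq C/\ep$ and $\ip U{\ell(s)}=-1+O(\ep)$. Hence
$$\partial_s\psi_s=\ip U{\ell(s)}\,\partial_N\psi=-\partial_N\psi+O(1).$$
Put $w=u^N+\bar k^{Nj}u^j$. By (4.3.2), $|\bar k|^2\leq\ep$. So \eqref{gram} gives, on the support of $\psi_s$,
\begin{align*}
\dv(\psi_s\nabla w)&=\partial_N\psi+O\big(1+\ep^{-1}|k-\bar k|\big),\\
|\nabla w|&\leq\tfrac12(1+|\nabla w|^2)=1+\tfrac12\bar k^{NN}+O\big(\ep+|k-\bar k|\big).
\end{align*}
Also $|f-\bar f(s)|\leq2A\ep$ there. Using (4.3.2) and $|\nabla f|\leq1$, we obtain
\begin{align*}
\bar f'(s)\int\psi_s\,dm&=\int(f-\bar f(s))\,\partial_s\psi_s\,dm=\int\psi_s\,\nabla f\cdot\nabla w\,dm+O(\ep^{N+1})\\
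&\leq\big(1+\tfrac12\bar k^{NN}\big)\int\psi_s\,dm+C\ep^{N+1}.
\end{align*}
This is \eqref{deriv}.

Step 2: Reduction to the tangential part of $\mu$. For $z\in\tilde X$, let $\ell(t(z))$ be the point of $\ell$ closest to $F(z)$, and let $\rho(z)$ be the distance from $F(z)$ to $\ell$. Then
$$\cosh\rho_s=\cosh\rho\,\cosh(s-t),\qquad\max\{\rho,|s-t|\}\leq\rho_s\leq\rho+|s-t| .$$
Write $\mu=Q\,|\mu|$, where $Q(z)$ is a nonnegative quadratic form with $Q(a)\leq|a|_F^2$. Put $\kappa(z)=Q(z)\big(\ell'(t(z))\big)$.

On $B_{1/2}(p_s)$ we have $\rho_s\leq2d_{p_s}\leq1$. Since $\ell'(s)=\cosh(s-t)\ell'(t)+\sinh(s-t)\ell(t)$, we have $Q(\ell'(s))\leq C\kappa+Cd_{p_s}^2$ there. By (3.2.3) and the second bound in (4.1.2),
$$\bar k^{NN}(s)\leq C\ep+C\int_{\{\rho_s\leq1\}}(\rho_s+\ep)^{2-N}\kappa\,d|\mu| .$$
Let $\Omega=\{\rho\leq1,\ -1\leq t\leq T+1\}$. Integrating \eqref{deriv} and using Fubini's theorem, we get
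\begin{equation}\label{tube}
d(x,y)\leq T+C\ep+C\int_\Omega\Big(\int_0^1(\rho+\ep+\tau)^{2-N}d\tau\Big)\kappa\,d|\mu| .
\end{equation}

Step 3: Two centers. Put $\xi_s=F-\cosh(\rho_s)\,\ell(s)$. For the center $p_s$ we have $u^je_j=\varrho\,\xi_s$. So (4.3.1) gives
\begin{equation}\label{rad}
\int_{\{\rho_s\leq2\}}(\rho_s+\ep)^{-N}Q(\xi_s)\,d|\mu|\leq C\ep\qquad\text{for every }s .
\end{equation}
At each point $z$, with $t=t(z)$,
$$\xi_{t-\tau}-\xi_{t+\tau}=2\cosh\rho\,\cosh\tau\,\sinh\tau\;\ell'(t).$$
As $Q$ is nonnegative, this implies $\tau^2\kappa\leq Q(\xi_{t-\tau})+Q(\xi_{t+\tau})$. Moreover, for $0<r\leq2$,
$$\int_0^1(r+\tau)^{2-N}d\tau\leq C\int_0^1\tau^2(r+\tau)^{-N}d\tau .$$
Indeed, the integrands are comparable for $\tau\geq r/4$, and on the left the integral over $[0,r/4]$ is comparable to the integral over $[r/4,r/2]$.

We apply this with $r=\rho+\ep$. For $z\in\Omega$ and $\tau\in[0,1]$ we have $\rho_{t\pm\tau}\leq\rho+\tau\leq2$. Hence the integral over $\Omega$ in \eqref{tube} is at most
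$$C\int_\Omega\int_0^1\sum_\pm\frac{Q(\xi_{t\pm\tau})}{(\rho_{t\pm\tau}+\ep)^N}\,d\tau\,d|\mu|\leq C\int_{-2}^{T+2}\int_{\{\rho_s\leq2\}}\frac{Q(\xi_s)}{(\rho_s+\ep)^N}\,d|\mu|\,ds .$$
By \eqref{rad}, this is at most $C\ep$.
\end{proof}

\subsection{Surfaces}
For $N=2$, Step 3 of Proposition \ref{L1} fails, because hyperbolic surfaces can be deformed. We choose the hyperbolic metric by uniformization instead. The exponential integrability used below is the argument of Brezis-Merle \cite{BM}.

\begin{Lem}\label{surf}
Given $D$, there are $\alpha_1,C>0$ with the following property. Let $(\Sigma,g)$ be a closed smooth surface with Gauss curvature $K_g\geq-1$, $\chi(\Sigma)<0$, $\diam(\Sigma)\leq D+1$, and
$$\alpha:=\operatorname{area}(\Sigma)+2\pi\chi(\Sigma)\leq\alpha_1,\qquad h(\Sigma)\geq1-2\ep\geq\tfrac12 .$$
Then the distance $d_0$ of the hyperbolic metric $g_0$ conformal to $g$ satisfies $d_0\leq d_g\leq d_0+C\ep\,d_0^{1/2}$.
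\end{Lem}

\begin{proof}
Write $g=e^{2\phi}g_0$. Laplacians and integrals refer to $g_0$. We have $\Delta\phi=-1-K_ge^{2\phi}\leq e^{2\phi}-1$, so $\phi\geq0$ by the minimum principle. Thus $d_0\leq d_g$, and $g_0$ belongs to the compact family of hyperbolic surfaces of diameter at most $D+1$. The kernel $G_0$ of $(2-\Delta)^{-1}$ therefore satisfies $c\leq G_0\leq\frac1{2\pi}\ln(1/d_0)+C$.

Put $\omega=(1+K_g)e^{2\phi}\geq0$ and $E=e^{2\phi}-1-2\phi\geq0$. By the Gauss-Bonnet theorem $\int\omega=\alpha$, and
$$\phi=\int G_0(\cdot,z)\big(\omega(z)-E(z)\big)dz\leq\int G_0(\cdot,z)\,\omega(z)\,dz .$$
If $\alpha=0$, then $\phi=0$. Otherwise, Jensen's inequality and $e^{\pi G_0}\leq Cd_0^{-1/2}$ give
$$\int_\Sigma e^{\pi\phi/\alpha}\leq C,\qquad\int_\gamma e^{\pi\phi/\alpha}\leq C$$
for every minimizing $g_0$-geodesic $\gamma$.

For small $\alpha$ we have $E\leq2\phi^2e^{2\phi}\leq C\alpha^2e^{\pi\phi/2\alpha}$, so $\|E\|_{L^2}\leq C\alpha^2$. Hence $\min\phi\geq c\alpha-C\alpha^2\geq c\alpha/2$ if $\alpha_1$ is small. Since $h(\Sigma,g)\leq e^{-\min\phi}$, it follows that $\alpha\leq C\ep$. Finally $e^\phi-1\leq C\alpha e^{\pi\phi/2\alpha}$. By the Cauchy-Schwarz inequality, $\int_\gamma(e^\phi-1)\leq C\alpha\,\operatorname{length}(\gamma)^{1/2}$.
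\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (1.1.1). If it fails, there are spaces $X_i$ and numbers $0<\ep_i<1/i$ which satisfy the hypotheses, and for which no pair $(M,F)$ satisfies (1.1.1) with $C=i$. We pass to a subsequence as in Theorem \ref{cx}. It suffices to show that (1.1.1) holds along a further subsequence with a constant independent of $i$.

Let $N\geq3$. By Lemma \ref{point}, $F$ induces a $(1+C\ep)$-Lipschitz homeomorphism $X\to M$. Given two points of $X$, choose lifts whose images under $F$ realize the distance in $M$. Divide the segment between these images into at most $\diam(M)+1$ pieces of length at most $1$, and apply Proposition \ref{dist} to each piece. This gives (1.1.1) for the rescaled distance. Since $|\sigma|\leq C\ep$ by Proposition \ref{L1}, it also holds for the original distance.

Let $N=2$, and fix a large $i$. By \cite{LS}, $X_i$ is an Alexandrov surface with curvature $\geq-1$. By \cite[Appendix A]{Ri}, it is a Gromov-Hausdorff limit of closed smooth surfaces $\Sigma_j$ with curvature $\geq-1$. For large $j$, the surface $\Sigma_j$ is close to $M$. So it is homeomorphic to $M$ \cite{KM}, and its area is close to $\operatorname{area}(M)=-2\pi\chi(M)$. By Lemma \ref{ent}, $h(\Sigma_j)\geq1-2\ep_i$ for large $j$.

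Thus Lemma \ref{surf} applies to $\Sigma_j$. The conformal hyperbolic surfaces subconverge to a hyperbolic surface $M_i$. The identity maps subconverge to a surjection $F:X_i\to M_i$ such that $d_0=d_{M_i}(F(x),F(y))$ satisfies
$$d_0\leq d(x,y)\leq d_0+C\ep_i\,d_0^{1/2}.$$
So $F$ is a homeomorphism, and (1.1.1) holds.

It remains to prove (1.1.2). By Theorem \ref{cx}, $m$ is a multiple of $\Haus^N$ when $\ep(N,D)$ is small. The Lipschitz bound gives $F_*\Haus^N\geq(1-C\ep)\vol_M$. Closed hyperbolic $N$-manifolds of diameter at most $D+1$ have volume at most $C$ and injectivity radius greater than some $r=r(N,D)>0$. Let $V(t)$ be the volume of a $t$-ball in $\HH^N$. By (1.1.1), $F^{-1}(B_r(z))\subset B_{r+C\ep}(F^{-1}(z))$ for $z\in M$. Integrating Bishop's inequality over $z$, we get
$$V(r)\,\Haus^N(X)=\int_M\Haus^N\big(F^{-1}(B_r(z))\big)\,d\vol_M(z)\leq V(r+C\ep)\vol(M).$$
Thus $\Haus^N(X)\leq(1+C\ep)\vol(M)$. Together with the lower bound on $F_*\Haus^N$, this gives (1.1.2).
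\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Both $N-1-h(X)$ and $\inf_Md_{GH}(X,M)$ are bounded by a constant depending on $N$ and $D$. So each inequality needs proof only when its larger side is small. The upper bound follows from Theorem \ref{main} by letting $\ep$ decrease to $N-1-h(X)$.

If $d_{GH}(X,M)<\tau$ with $\tau$ small, then $\diam(M)\leq D+1$, and the injectivity radius of $M$ is bounded below in terms of $N$ and $D$. Lemma \ref{ent} gives $N-1\leq(1+C\tau)h(X)$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
The inequality of Besson-Courtois-Gallot \cite{BCG}, in the form proved for non-collapsed $\RCD$-spaces without boundary in \cite[Theorem 1.1]{C2}, gives
$$h(X)^N\,\Haus^N(X)\geq(N-1)^N\vol(M).$$
Hence $h(X)\geq(N-1)(1+\ep)^{-1/N}\geq N-1-\ep$, and Theorem \ref{main} applies. The hyperbolic manifold it provides is isometric to $M$ by Mostow rigidity.
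\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem{Au} E. Aubry, \emph{Pincement sur le spectre et le volume en courbure de Ricci positive}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem{BBCG} L. Bessi\`eres, G. Besson, G. Courtois, S. Gallot, \emph{Differentiable rigidity under Ricci curvature lower bound}, Duke Math. J. 161 (2012).

\bibitem{BCG} G. Besson, G. Courtois, S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991).

\bibitem{CM} F. Cavalletti, E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).

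\bibitem{CJN} J. Cheeger, W. Jiang, A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{Ch} L. Chen, \emph{Quantitative maximal volume entropy rigidity on Alexandrov spaces}, arXiv:2007.14061.

\bibitem{CRX} L. Chen, X. Rong, S. Xu, \emph{Quantitative volume space form rigidity under lower Ricci curvature bound I}, J. Differential Geom. 113 (2019).

\bibitem{CX} L. Chen, S. Xu, \emph{Quantitative rigidity of almost maximal volume entropy for both RCD spaces and integral Ricci curvature bound}, arXiv:2211.01082.

\bibitem{C1} C. Connell, X. Dai, J. N\'u\~nez-Zimbr\'on, R. Perales, P. Su\'arez-Serrato, G. Wei, \emph{Maximal volume entropy rigidity for $\RCD^*(-(N-1),N)$ spaces}, arXiv:1809.06909.

\bibitem{C2} C. Connell, X. Dai, J. N\'u\~nez-Zimbr\'on, R. Perales, P. Su\'arez-Serrato, G. Wei, \emph{Volume entropy and rigidity for RCD-spaces}, arXiv:2411.04327.

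\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DPG} G. De Philippis, N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem{G1} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{G2} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem{Han} B.-X. Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

\bibitem{HP} S. Honda, Y. Peng, \emph{A note on the topological stability theorem from RCD spaces to Riemannian manifolds}, arXiv:2202.06500.

\bibitem{JLZ} R. Jiang, H. Li, H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).

\bibitem{Ji} Y. Jiang, \emph{Maximal bottom of spectrum or volume entropy rigidity in Alexandrov geometry}, Math. Z. 291 (2019).

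\bibitem{KM} V. Kapovitch, A. Mondino, \emph{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. 25 (2021).

\bibitem{Ko} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978).

\bibitem{LW} F. Ledrappier, X. Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. 85 (2010).

\bibitem{LS} A. Lytchak, S. Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. 25 (2023).

\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

\bibitem{MW} A. Mondino, G. Wei, \emph{On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019).

\bibitem{Pet} P. Petersen, \emph{On eigenvalue pinching in positive Ricci curvature}, Invent. Math. 138 (1999).

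\bibitem{Pe} A. Petrunin, \emph{Alexandrov meets Lott-Villani-Sturm}, M\"unster J. Math. 4 (2011).

\bibitem{Ri} T. Richard, \emph{Canonical smoothing of compact Alexandrov surfaces via Ricci flow}, arXiv:1204.5461.

\bibitem{Sa} G. Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem{SS} V. Schroeder, H. Shah, \emph{Almost maximal volume entropy}, arXiv:1702.08859.

\bibitem{SW} C. Sormani, G. Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces II}, Acta Math. 196 (2006).

\bibitem{Wa} J. Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024).

\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. 18 (2010).

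\end{thebibliography}

\end{document}
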